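# A Reweighting Approach to Subspace Unmixing at the Identifiability Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subspace unmixing asks which $n$ of $N$ known $d$-dimensional subspaces of $\mathbb R^D$ have contributed to one observed vector. Known efficient methods need the subspaces to be incoherent, random or algebraically structured. This paper shows that linear independence suffices when the contributions are random. Suppose that any $K$ of the subspaces are linearly independent, and let the active set and the energies be arbitrary. No method can handle all such collections when $n=K$. We show that a polynomial-time algorithm handles all of them when $K\ge(1+9\varepsilon)n$, provided that the contributions point in isotropic random directions and $d$ exceeds a constant multiple of $\varepsilon^{-6}(N/n)^2\log^2(N/\varepsilon)$. The algorithm controls the family-wise error rate in noise. Its squared estimation error in Gaussian noise is within a factor $1+11\varepsilon$ of the oracle level $\sigma^2nd$, with no assumption at all on the subspaces. A second algorithm removes the restriction on $d$. It recovers a sparse vector with random nonzero values exactly, on any support and from any matrix with polynomially many bits per entry, once $K\ge nN^{o(1)}$.

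## I. Introduction

Many signals are sums of a few components, each lying in one member of a long list of known subspaces. Most processing of such a signal begins by finding out which members are present. Bajwa and Mixon [1] named this task *subspace unmixing*. They sought an efficient method that applies to an arbitrary collection of subspaces and tolerates a number of active dimensions proportional to the ambient dimension.

Their guarantee can be stated for any collection, but it is informative only when the subspaces are nearly orthogonal. Uniqueness of the answer requires much less: it follows from the linear independence of small subcollections, however small the angles are. We ask whether efficient unmixing requires any more than that. The question arises in at least three settings.

*1) Multiuser Detection:* Each user transmits random data in its own subspace. The channel determines the angles between these subspaces, and the received powers may differ widely.

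*2) Group Model Selection and Block-Sparse Recovery:* Groups of predictors, or blocks of columns, are often given by the application and are strongly correlated.

*3) Error Correction over the Reals:* The syndrome of a pattern of block errors lies in a sum of subspaces spanned by blocks of the parity-check matrix. A good minimum distance gives linear independence, but says nothing about angles.

### A. Relationship to Prior Work

Guarantees based on coherence [1]–[3] need nearly orthogonal subspaces, and they allow $nd=O(D/\log N)$ at best. For Gaussian subspaces, message passing with James–Stein shrinkage approaches $nd=D$ as $d$ grows [4]. Recent results for less random matrices with $d=1$ rely on generic singular vectors [5], on randomly sampled rows of a flat unitary matrix [6], or on an explicit restricted isometry [7]. Linear independence alone is known to suffice for special algebraic structures. Examples are Prony's method for Vandermonde matrices, and MUSIC for Kronecker subspaces $a_i\otimes\mathbb R^d$ with $d\ge n$ [8], [9].

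The closest work on unrestricted matrices is by Chandrasekaran, Meka and Stavropoulos [10]. For $d=1$ and a random support, they obtain small prediction error from roughly $n^4$ measurements. They allow worst-case coefficients, but do not identify the support. When both the support and the coefficients are worst-case, sparse approximation is hard even to approximate, under standard complexity hypotheses [11], [12].

Several of our ingredients are borrowed. Weighted ridge regression with learned weights is the basis of sparse Bayesian learning [13], whose stationarity equations our first algorithm resembles. Prescribing leverage scores is a regularized form of Forster's transform [14], and the reweighting follows Clarkson [15]. Our change of measure is a max-information argument [16], with a separate account for each individual as in [17]. The second algorithm uses the exponential mechanism [18], and its analysis uses maximal leakage [19] in a model taken from smoothed analysis [20].

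### B. Our Contributions

First, for subspaces of moderately large dimension, we unmix *every* collection up to a factor $1+O(\varepsilon)$ of the limit set by linear independence (Theorem 2). Second, the same algorithm nearly attains the oracle estimation error on every collection (Theorem 1). Third, for subspaces of any dimension, we come within a subpolynomial factor of the limit (Theorem 3 and Remark 1). To our knowledge, these are the first polynomial-time unmixing guarantees for unstructured collections in which the admissible number of active subspaces is governed by linear independence rather than by angles.

Both algorithms repeatedly change the inner product in response to the observation. The danger is that a later inner product makes the active contributions cancel. The new idea is that the information revealed about a contribution can be charged to the growth of its subspace's weight, and this growth is bounded.

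### C. Notation and Organization

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $P_W$ for the orthogonal projection onto $W$. Running times count arithmetic operations, elementary functions and random draws on real numbers.

Sec. II formulates the problem, Sec. III gives the first algorithm, and Sec. IV analyzes it. Sec. V treats subspaces of any dimension, and Sec. VI concludes.

## II. Problem Formulation

Let $\Phi_i\in\mathbb R^{D\times d}$ be an orthonormal basis of $\mathcal S_i$ for $i=1,\dots,N$, where $N\ge2$. Let $\Phi_R$ be the concatenation of the bases indexed by a set $R$, and let $P_R$ project onto its range. We observe
$$y=x+\eta,\qquad x=\sum_{j\in\mathcal A}\Phi_j\theta_j .$$
The active set $\mathcal A$ is arbitrary and unknown, with $|\mathcal A|\le n\le N$. We put $\theta_i=0$ for $i\notin\mathcal A$. The noise is either a fixed vector with $\|\eta\|\le\epsilon_\eta$, or is $\mathcal N(0,\sigma^2I)$ and independent of the coefficients. We use two models for the coefficients.

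- ***Isotropic Directions Model:*** Here $\theta_j=\sqrt{\mathcal E_j/d}\,\xi_j$, with arbitrary energies $\mathcal E_j>0$. The $\xi_j$ are independent, and for some $c_0\in(0,1]$, all $d\times d$ matrices $A$ and all $s>0$,
$$\Pr\big(|\xi_j^TA\xi_j-\operatorname{tr}A|>s\big)\le2\exp\big(-c_0\min\{s^2/\|A\|_F^2,\ s/\|A\|\}\big).\tag{1}$$

- ***Smoothed Coefficients Model:*** Here $d=1$. Given the other coefficients, each $\theta_j$ with $j\in\mathcal A$ has a density bounded by an even function that is nonincreasing on $[0,\infty)$ and has integral at most $\phi$.

Inequality (1) is the Hanson–Wright inequality. It holds with an absolute constant $c_0$ for standard Gaussian vectors, for vectors of independent random signs [21], and for the uniform law on the sphere of radius $\sqrt d$ [22]. In the second model, independent centered Gaussians with arbitrary variances have $\phi=1$. Arbitrary nonzero coefficients multiplied by independent uniform factors in $[1-\delta,1+\delta]$ have $\phi=1+1/\delta$.

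We assume that a crude bound on the scale is known and has been divided out. In the first model this means $\sum_j\mathcal E_j\le1$. In the second, it means that the event $\mathcal U:=\{\sum_j|\theta_j|+\|\eta\|\le1\}$ is likely. Both algorithms take an integer $B\ge1$, work to precision $2^{-B}$, and run in time polynomial in $B$. The scale bound may therefore be exponentially loose.

### A. Performance Metrics

As in [1], an estimate $\widehat{\mathcal A}$ is judged by its family-wise error rate, $\mathrm{FWER}:=\Pr(\widehat{\mathcal A}\not\subset\mathcal A)$, and by the active subspaces that it misses. We address both by proving that, with high probability,
$$\{j:\|\theta_j\|>2\chi\}\ \subset\ \widehat{\mathcal A}\ \subset\ \mathcal A\tag{2}$$
for an explicit threshold $\chi$. Without noise, $\chi$ is proportional to $2^{-B}$, so (2) gives $\widehat{\mathcal A}=\mathcal A$ for large enough $B$.

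### B. Preliminaries

**Definition 1 (Kruskal Rank and Condition Number).** The Kruskal rank of the collection is the largest $K\le N$ such that $\Phi_R$ has full column rank whenever $|R|\le K$. For $K$ up to this rank, $\kappa_K$ is the least number such that all eigenvalues of all these matrices $\Phi_R^T\Phi_R$ lie in $[1/\kappa_K,\kappa_K]$.

**Proposition 1.** *Let $N>n$ and $\delta>0$. There is a collection of Kruskal rank $n$ on which no method recovers every active set of size $n$ with probability above $\frac12+\delta$, even with Gaussian directions and no noise.*

*Proof.* Take $\mathcal S_i=a_i\otimes\mathbb R^d$ for unit vectors $a_i\in\mathbb R^n$ in general position, with $a_1,\dots,a_n$ orthonormal. Use equal energies and let $a_{n+1}\to a_1$. The covariance of $y$ for the active set $\{2,\dots,n+1\}$ tends to the nonsingular covariance for $\{1,\dots,n\}$. Hence the total variation distance between the two laws tends to zero. ∎

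Both algorithms use weights $\gamma_i>0$ and the quantities
$$\Sigma:=I+\sum_i\gamma_i\Phi_i\Phi_i^T,\qquad H_i:=\Phi_i^T\Sigma^{-1}\Phi_i,\qquad h_i:=\frac{\operatorname{tr}H_i}{d},\qquad \ell_i:=\gamma_ih_i .$$
We call $\ell_i$ the *leverage* of $\mathcal S_i$. From the definition of $\Sigma$,
$$H_i\preceq(1+\gamma_i)^{-1}I,\qquad \mathrm{df}:=\operatorname{tr}(I-\Sigma^{-1})=d\sum_i\ell_i.\tag{3}$$

**Definition 2 (Balancing).** Fix targets $\mu_i>0$, a cap $\Gamma$ and a tolerance $\varepsilon\in(0,1]$. An index is *live* if $\gamma_i<\Gamma$, and *capped* otherwise. Balancing repeats the following step for as long as possible: take the first live $i$ with $\ell_i<\mu_i$, and multiply $\gamma_i$ by $1+\varepsilon$.

**Lemma 1.** *Start from weights with $\ell_i\le(1+\varepsilon)\mu_i$ for all $i$, for example $\gamma=\mu$. Balancing ends after $O(N\varepsilon^{-1}\log(2\Gamma/\min_i\gamma_i))$ steps. At the end, $\ell_i\le(1+\varepsilon)\mu_i$ for all $i$, and $\mu_i\le\ell_i<1$ for all live $i$.*

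*Proof.* No $h_i$ increases when a weight is raised, so every step preserves the upper bounds. The other claims follow from the stopping rule and (3). ∎

## III. Reweighted Subspace Detection for Subspace Unmixing

The algorithm of [1] projects $y$ onto each subspace once. We project the residual of a ridge regression instead, and use the resulting energies to move leverage between the subspaces. Fix $\varepsilon\in(0,\frac1{20}]$ and $\alpha\in(0,\frac12]$, and set
$$\tau=6\log\frac N{\varepsilon\alpha},\quad \underline\mu=\frac{\varepsilon n}N,\quad \beta=\varepsilon\underline\mu,\quad k=(1+\varepsilon)^4n,\quad T=\Big\lceil\frac{k\tau}{\varepsilon\beta}\Big\rceil,\quad \zeta=4^{-B},\quad \Gamma=\frac T\zeta .$$

**Algorithm 1: Reweighted Subspace Detection**

*Input:* the bases, $y$, a list size $K$, a threshold $\chi$, and $\sigma$ (zero for deterministic noise).

1. Set $w=0\in\mathbb R^N$.
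2. For $t=0,\dots,T-1$:
   - Put $\mu_i=\underline\mu+w_i$ and balance, starting from $\gamma=\mu$.
   - Compute $\hat x_t=y-\Sigma^{-1}y$, $\ v_i=\Phi_i^T\Sigma^{-1}y$, and $Z=\zeta+\sum_{i\text{ live}}\gamma_i\|v_i\|^2$.
   - Draw one index. A live $i$ has probability $p_i=\gamma_i\|v_i\|^2/Z$, a capped $i$ has $p_i=0$, and a dummy index $0$ has $p_0=\zeta/Z$.
   - If the index $i$ drawn is not $0$, add $\beta$ to $w_i$. In either case, divide $w$ by $1+\beta/k$.
3. Select the round that minimizes Mallows' criterion $\|y-\hat x_t\|^2+2\sigma^2\mathrm{df}_t$. Call its estimate $\hat x$.
4. Let $\mathcal L$ consist of the $K$ indices with the smallest $h_i$ in that round. Let $\hat\theta$ be the least-squares coefficients of $\hat x$ on $\Phi_{\mathcal L}$, extended by zero.

*Output:* $\hat x$ and $\widehat{\mathcal A}=\{i:\|\hat\theta_i\|>\chi\}$.

The running time is polynomial in $N$, $D$, $B$, $1/\varepsilon$ and $\log(1/\alpha)$. The weights in each round depend on $y$ only through the indices drawn earlier. The update preserves $\sum_iw_i\le k$, so every round satisfies
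$$\mathrm{df}_t\le(1+\varepsilon)(k+\varepsilon n)d\le(1+7\varepsilon)nd.\tag{4}$$
We will also use the elementary bounds
$$\frac Tk\le\frac{2\tau}{\varepsilon^2\underline\mu},\qquad T(N+1)\le e^\tau,\qquad \frac{16N}{\alpha\underline\mu}\le e^\tau.\tag{5}$$

## IV. Performance Under the Isotropic Directions Model

Let $g_{t,j}$ be the value of $p_j/\mu_j$ in round $t$. The first lemma bounds its average.

**Lemma 2.** *For every fixed $y$ and $j$, with probability at least $1-\alpha/(8N)$,*
$$\frac1T\sum_{t<T}g_{t,j}\le\frac{(1+\varepsilon)^2}k.\tag{6}$$

The proof is in Appendix A. The second lemma says that an active subspace always leaves a trace in the residual. It needs the dimension condition
$$d\ \ge\ \frac{2100}{c_0\,\varepsilon^6}\Big(\frac Nn\Big)^2\tau^2.\tag{7}$$

**Lemma 3.** *Assume the isotropic directions model and (7). With probability at least $1-\alpha/2$, every $j\in\mathcal A$ satisfies (6), satisfies $\|\theta_j\|^2\le2\mathcal E_j$, and satisfies*
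$$\|v_j\|\ge(1+\varepsilon)^{-2}h_j\|\theta_j\|\tag{8}$$
*in every round in which it is live.*

The proof is in Appendix B.

### A. Discussion of the Lemmata

For weights chosen without looking at $\theta_j$, inequality (8) is a concentration bound. It holds for every geometry, because $\gamma_jH_j$ has norm at most $1$ and trace at least $\underline\mu d$.

The difficulty is that the algorithm makes more than $N$ adaptive draws, while $d$ may be only polylogarithmic. A union bound over the draws would therefore fail. However, while $\theta_j$ behaves typically, round $t$ reveals only about $\tau g_{t,j}$ nats about it. Lemma 2 bounds the sum of these amounts, and that sum is too small to make $\theta_j$ atypical.

### B. Main Results for the Isotropic Directions Model

The first theorem makes no assumption on the subspaces. They may intersect or even coincide.

**Theorem 1.** *Assume the isotropic directions model and (7). For every collection, every active set and all energies, the following holds with probability at least $1-\alpha$.*

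1. *For bounded deterministic noise, $\|\hat x-x\|\le2\epsilon_\eta+2^{1-B}$.*
2. *For Gaussian noise, $\|\hat x-x\|^2\le(1+11\varepsilon)\sigma^2nd+4^{1-B}$.*

*Proof.* Work on the event of Lemma 3. By (6), some round $t_0$ has
$$\sum_{j\in\mathcal A}g_{t_0,j}\le(1+\varepsilon)^2n/k=(1+\varepsilon)^{-2}.$$
In this round, (8) and $\ell_j\ge\mu_j$ show that each live $j\in\mathcal A$ satisfies
$$\langle\theta_j,v_j\rangle\le(1+\varepsilon)^2\frac{\|v_j\|^2}{h_j}=(1+\varepsilon)^2\frac{\gamma_j\|v_j\|^2}{\ell_j}\le(1+\varepsilon)^2Zg_{t_0,j}.$$
These terms sum to at most $Z$. Each capped $j$ satisfies $\langle\theta_j,v_j\rangle\le\gamma_j\|v_j\|^2+\|\theta_j\|^2/(4\Gamma)$. Since $\hat x_{t_0}=\sum_i\gamma_i\Phi_iv_i$, we obtain
$$\langle x,\,y-\hat x_{t_0}\rangle=\sum_{j\in\mathcal A}\langle\theta_j,v_j\rangle\le\sum_{i=1}^N\gamma_i\|v_i\|^2+2\zeta=\langle\hat x_{t_0},\,y-\hat x_{t_0}\rangle+2\zeta .$$
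With $R_t:=\|\hat x_t-x\|^2$, this says that
$$R_{t_0}\le\langle\eta,\hat x_{t_0}-x\rangle+2\zeta.\tag{9}$$
We also have, in every round,
$$\|y-\hat x_t\|^2=\|\eta\|^2+R_t-2\langle\eta,\hat x_t-x\rangle.\tag{10}$$

For deterministic noise, (9) and (10) give $\|y-\hat x_{t_0}\|^2\le\|\eta\|^2+4\zeta$. The selected round has no larger residual, which proves part 1.

For Gaussian noise, put $s^2=\sigma^2nd$ and $u=2T\tau$. By (5) and (7), $u\le\varepsilon^2nd/4000$. For a fixed matrix $0\preceq\Pi\preceq I$, the Laurent–Massart inequality [23, Lemma 1] gives
$$\Pr\big(|\eta^T\Pi\eta-\sigma^2\operatorname{tr}\Pi|>\sigma^2(2\sqrt{u\operatorname{tr}\Pi}+2u)\big)\le2e^{-u}.$$
The algorithm can produce at most $(N+1)^T\le e^{T\tau}$ different matrices $\Sigma$. Condition on $x$ and take a union bound over them, using also the Gaussian tail bound. With probability at least $1-\alpha/2$, we have $\|P_{\mathcal A}\eta\|\le2s$, and every such $\Sigma$, with $\Pi=I-\Sigma^{-1}$, satisfies
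$$|\eta^T\Pi\eta-\sigma^2\mathrm{df}|\le\frac{\varepsilon s^2}{10},\qquad|\eta^T\Sigma^{-1}x|\le\frac{\varepsilon s}{40}\|\Sigma^{-1}x\|.$$
Now $\hat x_t-x=\Pi\eta-\Sigma^{-1}x$ and $\|\Pi\eta\|^2\le\eta^T\Pi\eta\le4s^2$. Hence $\|\Sigma^{-1}x\|\le\sqrt{R_t}+2s$, and so
$$\big|\langle\eta,\hat x_t-x\rangle-\sigma^2\mathrm{df}_t\big|\le\tfrac\varepsilon4(R_t+s^2).\tag{11}$$

Equations (4), (9) and (11) give $R_{t_0}\le(1+8\varepsilon)s^2+3\zeta$. By (10) and (11), the criterion in Step 3 differs from $\|\eta\|^2+R_t$ by at most $\frac\varepsilon2(R_t+s^2)$. The selected estimate therefore satisfies
$$(1-\tfrac\varepsilon2)\|\hat x-x\|^2\le(1+\tfrac\varepsilon2)R_{t_0}+\varepsilon s^2,$$
which proves part 2. ∎

An oracle that knows $n$ independent active subspaces and uses least squares has mean squared error $\sigma^2nd$. Theorem 1 matches this value up to the factor $1+11\varepsilon$. We now turn to identification.

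**Theorem 2.** *Assume the isotropic directions model and (7). Suppose that the Kruskal rank is at least*
$$K\ge(1+9\varepsilon)n,$$
*and let $\kappa_K\le\kappa\le4^B$. Set $\chi=5\kappa^{5/2}\nu/\varepsilon$, where*

1. *$\nu=2\epsilon_\eta+2^{1-B}$ for bounded deterministic noise;*
2. *$\nu=2\sigma\sqrt{nd}+2^{1-B}$ for Gaussian noise.*

*Then Algorithm 1 satisfies (2) with probability at least $1-\alpha$. In particular, $\mathrm{FWER}\le\alpha$.*

*Proof.* On the events used for Theorem 1, $\|\hat x-x\|\le\nu$ and $\|P_{\mathcal A}\eta\|\le\nu$. Consider the selected round. Since $P_{\mathcal L}\preceq\kappa\Phi_{\mathcal L}\Phi_{\mathcal L}^T$,
$$Kd-\mathrm{df}\le\operatorname{tr}(P_{\mathcal L}\Sigma^{-1})\le\kappa d\sum_{i\in\mathcal L}h_i .$$
By (4), the left side is at least $\varepsilon Kd$. Every $j\notin\mathcal L$ therefore has $h_j\ge\varepsilon/\kappa\ge1/\Gamma$, and it is live by (3).

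Let $M=\mathcal A\setminus\mathcal L$. For $j\in M$, inequality (8) gives $\|\theta_j\|\le2\kappa\|v_j\|/\varepsilon$. Moreover,
$$\sum_{j\in\mathcal A}\|v_j\|^2=\|\Phi_{\mathcal A}^T(y-\hat x)\|^2\le\kappa\|P_{\mathcal A}(y-\hat x)\|^2\le4\kappa\nu^2 .$$
Thus $\|\theta_M\|\le4\kappa^{3/2}\nu/\varepsilon\le\chi$, and
$$\|\hat\theta_{\mathcal L}-\theta_{\mathcal L}\|\le\sqrt\kappa\,\big(\|\hat x-x\|+\|\Phi_M\theta_M\|\big)\le\chi .$$
Hence $\|\hat\theta_i-\theta_i\|\le\chi$ for every $i$, which implies (2). ∎

### C. Reaching the Identifiability Limit

Without noise, Theorem 2 gives $\widehat{\mathcal A}=\mathcal A$ as soon as $2^B>20\kappa^{5/2}/(\varepsilon\min_{j\in\mathcal A}\|\theta_j\|)$. The angles and the dynamic range then affect only the running time, and only through their logarithms.

For fixed $\alpha$, we may let $\varepsilon\to0$ whenever $d/((N/n)^2\log^2N)\to\infty$. The algorithm then handles $n=(1-o(1))K$ active subspaces, while $n=K$ is impossible by Proposition 1. A collection in general position has $K=\lfloor D/d\rfloor$. For every such collection with $D/d\to\infty$, we thus reach $nd=(1-o(1))D$.

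If $d\ge Cn^4N^2\log^2N$ for a large constant $C$, we may take $\varepsilon=1/(20n)$. Then $K=n+1$ suffices, which meets Proposition 1 exactly.

## V. Performance Under the Smoothed Coefficients Model

When $d=1$, there is no concentration inside a subspace. We must rely on the anticoncentration of a single coefficient, and must reveal far less about it. Fix an integer $J\ge1$. In this section and in Appendix C, set
$$\tau=\Big\lceil10\log\frac{2NB}\alpha\Big\rceil,\quad\Theta=2^{11}\tau^4,\quad L=\Big\lceil\Big(\frac Nn\Big)^{1/J}\Big\rceil,\quad b=\Big\lceil\frac{\phi n}\alpha(24\tau)^{2J+6}\Big\rceil,\quad m=2Lb.$$
Balancing uses $\varepsilon=1$ and $\Gamma=4^B$. We assume that the noise is deterministic and that the Kruskal rank is at least
$$K\ \ge\ \frac{\phi\,n}\alpha\Big(\frac Nn\Big)^{1/J}(24\tau)^{2J+7}.\tag{12}$$
This implies $9m\le K\le N$.

Put $r=\Sigma^{-1/2}y$, and let $u_i=\Sigma^{-1/2}\Phi_i/\sqrt{h_i}$, which is a unit vector. After balancing,
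$$\sum_{i\text{ live}}\mu_iu_iu_i^T\preceq\sum_i\ell_iu_iu_i^T=I-\Sigma^{-1}\preceq I.\tag{13}$$

A *probe at scale $\lambda$* is a randomized matching pursuit on $\rho=r/\lambda$. It starts from $W=\{0\}$. With $Q=I-P_W$, it repeatedly draws one of the following options, with probability proportional to its weight:

- "stop", with weight $e^\tau$;
- a pair $(i,\pm)$ with $i$ live and $u_i\notin W$, with weight $\exp(\pm\langle Qu_i,\rho\rangle)$. This option adds $u_i$ to $W$.

On stopping, the probe releases $z=P_W(\rho+g)$, where $g$ is a fresh standard Gaussian vector. The probe is *empty* if $W=\{0\}$. Its *cost* is $\Theta\dim W+\|z\|^2$.

**Algorithm 2: Reweighted Detection of Lines**

1. Set $\gamma_i=\mu_i=n/N$, balance, and set $\lambda=1$.
2. Repeat:
   - Draw a *stride* $a\in\{1,\dots,2\tau\}$ with probability proportional to $4^{-a}$. Divide $\lambda$ by $2^a$ and probe at scale $\lambda$.
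   - Leave the loop if the total cost exceeds $b$, or if the probe is empty and $\lambda\le4^{-B}/\tau$.
   - If the probe is not empty, multiply each live $\mu_i$ by $L^{X_i}$, where $X_i=\min\{1,\ \Theta\|P_Wu_i\|^2+\langle u_i,z\rangle^2\}$. Then balance, starting from the current weights, and reset $\lambda=1$.
3. Let $\mathcal L=\{i:\ell_i\ge\frac12\}$. Let $\hat\theta$ be the least-squares coefficients of $y$ on $\Phi_{\mathcal L}$, extended by zero. Output $\widehat{\mathcal A}=\{i:|\hat\theta_i|>\chi\}$.

The scale $\lambda$ is set to $1$ at most $b+1\le N$ times. Hence there are at most $2NB\tau\le2^\tau$ probes, and the running time is polynomial in $N$, $D$, $B$ and $\tau$. By (13) and $L^X\le1+LX$, an update raises $\sum_i\mu_i$ by at most $L$ times the cost of its probe. Therefore $\sum_i\mu_i\le n+Lb\le m$ and $\sum_i\ell_i\le2m$ throughout.

We say that a *slip* occurs in any of these cases:

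- "stop" is drawn although $|\langle Qu_i,\rho\rangle|>2\tau$ for some live $i$;
- $(i,\pm)$ is drawn although $\pm\langle Qu_i,\rho\rangle<1$;
- $\|P_Wg\|^2>\tau^2\dim W$, or $|\langle u_i,P_Wg\rangle|>\tau$ for some $i$.

For every $y$, a probe slips with probability at most $(N+1)(1+2eN)e^{-\tau}+4Ne^{-\tau^2/2}\le18N^2e^{-\tau}$. The whole run thus contains a slip with probability at most $\alpha/4$. Let $\mathcal G$ be the event that $\mathcal U$ holds and no slip occurs.

Define the *charge* of $j\in\mathcal A$ by
$$C_j:=\sum\lambda^{-2}|\theta_j|\sqrt{h_j}\,|\langle u_j,r\rangle|,$$
where the sum is over the probes during which $j$ is live.

**Lemma 4.** *Under the smoothed coefficients model, $\mathbb E[\min\{C_j,b\}\mathbf 1_{\mathcal G}]\le7\phi\tau^2(24\tau)^{2J}$ for every $j\in\mathcal A$.*

The proof is in Appendix C.

**Theorem 3.** *Assume the smoothed coefficients model, bounded deterministic noise, and (12). Let $\kappa\ge\kappa_K$ and $\chi=7\kappa^{3/2}(\epsilon_\eta+2^{-B})$. For every active set, Algorithm 2 satisfies (2) with probability at least $\Pr(\mathcal U)-\alpha$.*

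*Proof.* Put $\nu=\epsilon_\eta+2^{-B}$. We first show that the final $r$ is likely to satisfy $\|r\|\le2\nu$. Suppose that $\mathcal G$ holds and this fails. Since $\Sigma$ only increases, $\|r\|>2\nu$ during the whole run. By (3), the noise and the capped active indices together contribute a vector of norm at most $\nu$ to $r$. Taking inner products with $r$ gives
$$\|r\|^2\le2\sum_{j\in\mathcal A,\ j\text{ live}}|\theta_j|\sqrt{h_j}\,|\langle u_j,r\rangle|.\tag{14}$$

An empty probe with $\lambda\le4^{-B}/\tau$ would now give $\|r\|^2\le4\tau\lambda\le4\nu^2$. So the loop ends with total cost above $b$.

Without slips, each vector added to $W$ raises $\|P_W\rho\|^2$ by at least $1$. Hence $\dim W\le\|\rho\|^2$ and $\|z\|^2\le(2+2\tau^2)\|\rho\|^2$, so a probe costs at most $2\Theta\|r\|^2/\lambda^2$. Summing (14) over the probes gives $\sum_j\min\{C_j,b\}\ge b/(4\Theta)$. By Lemma 4 and Markov's inequality, this has probability at most $\alpha/2$. With the stated probability, we therefore end with $\|r\|\le2\nu$, and so $x^T\Sigma^{-1}x\le9\nu^2$.

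To extract the support, we use a known determinantal identity (see [24]). Let $G_R$ be the Gram determinant of the vectors $\sqrt{\gamma_i}\Phi_i$ for $i\in R$. The Cauchy–Binet formula gives $\sum_RG_R=\det\Sigma$. Let the random set $R$ have law $G_R/\det\Sigma$. Differentiating in $\log\gamma_i$ gives $\Pr(i\in R)=\ell_i$. Applying Cauchy–Binet again, with $x$ appended to the vectors, gives
$$\mathbb E\|x-P_Rx\|^2=\frac{\det(\Sigma+xx^T)-\det\Sigma}{\det\Sigma}=x^T\Sigma^{-1}x .$$

Since $\mathbb E|R|\le2m$, each $j\in M:=\mathcal A\setminus\mathcal L$ has $\Pr(j\notin R,\ |R|\le8m)\ge\frac14$. When $|R|\le8m$, we have $|R\cup\mathcal A|\le K$, and so $\|x-P_Rx\|^2\ge\|\theta_{\mathcal A\setminus R}\|^2/\kappa$. It follows that $\|\theta_M\|\le6\sqrt\kappa\,\nu\le\chi$.

Finally, $|\mathcal L|\le4m\le K$, so $\|\hat\theta_{\mathcal L}-\theta_{\mathcal L}\|\le\sqrt\kappa(\epsilon_\eta+6\kappa\nu)\le\chi$. This implies (2). ∎

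Take $\alpha$ and $\phi$ constant, $B\le\operatorname{poly}(N)$, and $J=\lceil\sqrt{\log N/\log\log N}\,\rceil$. Condition (12) becomes
$$K\ge n\exp\big(O(\sqrt{\log N\log\log N})\big).$$
Without noise, this gives exact recovery with condition numbers and dynamic ranges as large as $2^{\operatorname{poly}(N)}$. It covers every integer matrix with $D\le N$ and $\operatorname{poly}(N)$ bits per entry, because its nonzero Gram determinants are at least $1$. If $K$ is proportional to $N$, then $J=2$ allows $n=N/\operatorname{polylog}N$.

*Remark 1 (Any dimension).* Suppose that $d$ is arbitrary, the $\xi_j$ are standard Gaussian, and the Kruskal rank is $K$. Choose the bases $\Phi_i$ independently and uniformly at random, and regard their columns as $Nd$ lines. At most $nd$ of these lines are active, and $\phi=1$.

Rado's theorem [25] says that subspaces $V_1,\dots,V_q$ have linearly independent representatives if $\dim\sum_{i\in I}V_i\ge|I|$ for all $I$. Since $\dim\sum_{i\in I}\mathcal S_i\ge d\min\{|I|,K\}$, this applies to any list of $Kd$ subspaces containing each $\mathcal S_i$ at most $d$ times. Gaussian representatives are then almost surely independent. Any $q$ columns of $\Phi_i$ span a subspace with the same law as the span of $q$ Gaussian vectors in $\mathcal S_i$.

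The lines therefore have Kruskal rank at least $Kd$, almost surely. Theorem 3 applies under the same condition (12), with $Nd$ in place of $N$ in $\tau$, and with $\kappa$ computed for the lines.

## VI. Conclusion

When the contributions are random, efficient unmixing does not require incoherence. Under (7), every collection can be unmixed almost up to its Kruskal rank. For Gaussian contributions in any dimension, a subpolynomial factor is lost.

We have not determined whether this loss is necessary for small $d$. Our algorithms run in polynomial rather than linear time, and their constants are large. In noise, the identification thresholds need an upper bound on $\kappa_K$, and we do not claim that their dependence on it is optimal.

## Appendix A: Proof of Lemma 2

Write $\mu_t$ for the target of $j$ in round $t$, so that $\mu_0=\underline\mu$. Index $j$ can be drawn only when it is live, and then $\mu_t<1$. Hence $\mu_t\le2$ always. If $i_t$ is the index drawn, then $\mu_{t+1}\ge e^{-\beta/k}(\mu_t+\beta\mathbf 1_{\{i_t=j\}})$. Since $\beta\le\varepsilon\mu_t$,
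$$\mathbb E\Big[\frac{\mu_t}{\mu_{t+1}}\,\Big|\,\text{past}\Big]\le e^{\beta/k}\Big(1-\frac{\beta p_j}{\mu_t+\beta}\Big)\le\exp\Big(\frac\beta k-\frac{\beta g_{t,j}}{1+\varepsilon}\Big).$$
Thus
$$\frac{\underline\mu}{\mu_t}\exp\Big(\frac\beta{1+\varepsilon}\sum_{s<t}g_{s,j}-\frac{\beta t}k\Big)$$
is a nonnegative supermartingale starting at $1$. With probability at least $1-\alpha/(8N)$, its value at $T$ is at most $8N/\alpha$. In that case, (5) and the choice of $T$ give
$$\frac\beta{1+\varepsilon}\sum_{t<T}g_{t,j}\le\frac{\beta T}k+\tau\le(1+\varepsilon)\frac{\beta T}k.\qquad∎$$

## Appendix B: Proof of Lemma 3

Fix $j\in\mathcal A$. Condition on the noise and on the other coefficients, so that $y^0:=y-\Phi_j\theta_j$ is fixed. We drop the subscript $j$ from $\theta,\xi,H,h,\gamma,\ell,v$ and $g_{t,j}$.

*1) Typical rounds.* Let $P$ project onto the orthogonal complement of $\Phi_j^T\Sigma^{-1}y^0$ in $\mathbb R^d$. Then $Pv=PH\theta$. Call a round *typical* if $\|\xi\|^2\le(1+\varepsilon)d$ and, in case $j$ is live,
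$$\xi^TH\xi\le2\operatorname{tr}H,\qquad\xi^TPH\xi\ge\frac{\operatorname{tr}H}{1+\varepsilon}.$$
In a typical round with $j$ live,
$$\|v\|\ge\frac{\xi^TPv}{\|\xi\|}\ge\sqrt{\frac{\mathcal E_j}d}\;\frac{dh}{(1+\varepsilon)\|\xi\|}.$$
This implies (8). It also implies $\|v\|^2\ge\mathcal E_jh^2/(1+\varepsilon)^3$, so that
$$\theta^TH\theta\le2\mathcal E_jh\le3\|v\|^2/h\le3Zg_t .$$
In a typical round with $j$ capped, $\theta^TH\theta\le2/\Gamma\le2Z/T$. Every typical round therefore satisfies
$$\theta^TH\theta/Z\le3g_t+2/T.\tag{15}$$

Let $t^*$ be the first atypical round, with $t^*=T$ if there is none. By a union bound over $j$, it suffices to show that $t^*=T$ and (6) hold together with probability at least $1-3\alpha/(8N)$.

*2) A reference process.* Given the earlier draws, let $p^0$ be the law that the algorithm would use with $y^0$ in place of $y$. Put
$$q_i=\Big(1-\frac1T\Big)p^0_i+\frac1{T(N+1)},\qquad i=0,\dots,N.$$
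Let $\mathbb Q$ be the law under which $\xi$ has its given distribution and each index is drawn from $q$. Under $\mathbb Q$, the draws are independent of $\xi$, and hence so are $H$ and $P$.

If $j$ is live, the matrices $\gamma H$ and $\gamma PH$ have operator norm at most $1$ and squared Frobenius norm at most $\ell d$. Their traces are $\ell d$ and at least $\ell d-1$, respectively. Also $\ell\ge\underline\mu$, and $\varepsilon\underline\mu d\ge4$ by (7). Applying (1) to these two matrices and to $I$ gives
$$\mathbb Q(\text{round }t\text{ is atypical})\le6\exp(-c_0\varepsilon^2\underline\mu d/4).\tag{16}$$

*3) One draw.* Let $f(y)$ be the vector whose blocks are the scalar $\sqrt\zeta$ and the vectors $\sqrt{\gamma_i}\Phi_i^T\Sigma^{-1}y$ for live $i$. Then $\|f(y)\|^2=Z$, and the numbers $\sqrt{p_i}$ are the block norms of $f(y)/\|f(y)\|$. Moreover,
$$\|f(y)-f(y^0)\|^2\le\theta^T\Phi_j^T\Sigma^{-1}(\Sigma-I)\Sigma^{-1}\Phi_j\theta\le\theta^TH\theta .$$
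Nonzero vectors satisfy $\big\|f/\|f\|-f'/\|f'\|\big\|\le2\|f-f'\|/\|f\|$. Together with $\sum_i|p_i^0-q_i|\le2/T$, this gives
$$\sum_i(\sqrt{p_i}-\sqrt{q_i})^2\le8\,\theta^TH\theta/Z+4/T.\tag{17}$$

For $0\le z\le e^\tau$, we claim that
$$z^{1+1/\tau}-1-(1+1/\tau)(z-1)\le9(\sqrt z-1)^2 .$$
If $z\le4$, concavity of $z^{1/\tau}$ bounds the left side by $(z-1)^2/\tau$. If $z>4$, the left side is at most $(e-1)z$, while $(\sqrt z-1)^2\ge z/4$. This proves the claim.

By (5), $p_i/q_i\le e^\tau$. Apply the claim to $z=p_i/q_i$, multiply by $q_i$, and sum over $i$. In a typical round, (15) and (17) then give
$$\sum_ip_i(p_i/q_i)^{1/\tau}\le\exp(216g_t+180/T).$$

*4) Change of measure.* Let $\Lambda_t$ be the product of the ratios $p_i/q_i$ over the indices drawn before round $t$. By the last display,
$$\Lambda_t^{1/\tau}\exp\Big(-216\sum_{s<t}g_s-180t/T\Big),$$
stopped at $t^*$, is a nonnegative supermartingale under the true law. Its final value is at most $e^\tau$, except with probability $\alpha/(8N)$. If (6) also holds, then (5) gives
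$$\log\Lambda_{t^*}\le\tau\Big(\tau+180+216(1+\varepsilon)^2\frac Tk\Big)\le I_0:=\frac{500\tau^2}{\varepsilon^2\underline\mu}.$$
Finally, (16) yields
$$\Pr(t^*<T,\ \Lambda_{t^*}\le e^{I_0})=\sum_{t<T}\mathbb E_{\mathbb Q}\big[\Lambda_t\mathbf 1_{\{t^*=t,\ \Lambda_t\le e^{I_0}\}}\big]\le6T\exp\big(I_0-c_0\varepsilon^2\underline\mu d/4\big).$$
By (7), $c_0\varepsilon^2\underline\mu d/4\ge525\tau^2/(\varepsilon^2\underline\mu)$, so the right side is at most $\alpha/(8N)$. Adding the three failure probabilities completes the proof. ∎

## Appendix C: Proof of Lemma 4

Fix $j$ and the other coefficients. The even majorant of the density of $\theta_j$ is a mixture, of total mass at most $\phi$, of uniform densities on intervals $[-s,s]$. Since $\mathcal G$ fails when $|\theta_j|>1$, it suffices to treat $s\le1$. Write $\theta_j=s\vartheta$. We must show that
$$\frac12\int_{-1}^1\mathbb E_\vartheta[\min\{C_j,b\}\mathbf 1_{\mathcal G}]\,d\vartheta\le7\tau^2(24\tau)^{2J}.\tag{18}$$

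A *transcript* lists the strides, draws and releases so far. It determines the weights, $\lambda$ and $W$. Its density $p_\vartheta$ is taken with respect to counting measure for strides and draws, and Lebesgue measure on $W$ for releases. Let $\bar p_\vartheta$ equal $p_\vartheta$ if $\mathcal U$ holds and the transcript has no slip, and zero otherwise.

For a prefix-free set $\mathcal T$ of extensions of a transcript $v$, define its *leakage* as
$$\int_{\mathcal T}\sup_{|\vartheta|\le1}\bar p_\vartheta(w\mid v)\,dw .$$
Suprema are essential suprema. Bounds on leakage multiply when extensions are concatenated.

In a probe, $\rho=\rho_0+\omega\vartheta u_j$, where $\omega=s\sqrt{h_j}/\lambda$ and $\rho_0$ is determined by the transcript. Thus $|\langle u_j,\rho\rangle|=\omega\Delta$, where $\Delta=|\vartheta-\vartheta_0|$ and $\vartheta_0$ is determined by the current weights. The probe adds at most $\omega^2\Delta$ to $C_j$. Its *level* is $\max\{0,\lceil\log_2\omega\rceil\}$.

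*1) Epochs.* Split the probes during which $j$ is live into *epochs*. An epoch ends when its gains $X_j$ sum to at least $1$, when $j$ is capped, or when the loop ends. Each epoch starts with $\lambda=1$. There are at most $J$ epochs, because a total gain of $J$ makes $\mu_j\ge1$, which caps $j$.

Define the *exposure* of a draw $(i,\pm)$ as $\langle Qu_i,u_j\rangle^2$, that of "stop" as zero, and that of a release as $\|P_Wu_j\|^2$. The successive vectors $Qu_i$ are orthogonal and have norm at most $1$. A probe therefore has total exposure at most $2\|P_Wu_j\|^2$. We record three facts, the last two for transcripts with $\bar p_\vartheta>0$.

- **(a)** An epoch has exposure at most $4$. Without its last probe, it has exposure at most $2/\Theta$.
- **(b)** A probe that is not the last of its epoch has $\omega\Delta\le4\tau$. Indeed, $|\langle u_j,Q\rho\rangle|\le2\tau$, $|\langle u_j,z\rangle|<1$ and $|\langle u_j,P_Wg\rangle|\le\tau$. At level $l\ge1$, this confines $\vartheta$ to an interval of length $16\tau2^{-l}$ that is known before the probe.
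- **(c)** Just before a stride, the current value $\omega^-$ of $\omega$ satisfies $\omega^-\Delta\le2\tau$. Indeed, either the preceding probe was empty and had this value of $\omega$, or $\lambda=1$. In the latter case $\omega^-\le1$ and $\|\rho\|\le1$.

*2) A bound on leakage.* Suppose that the extensions in $\mathcal T$ stay in one epoch, have exposure at most $E$, and probe only with $\omega\le\bar\omega$. Then, for every interval $I$,
$$\int_{\mathcal T}\sup_{\vartheta\in I}p_\vartheta(w\mid v)\,dw\le1+|I|\,\bar\omega\sqrt E.\tag{19}$$

To prove this, modify the process after $v$. At each draw, delete the options that would raise the exposure above $E$, and renormalize. Halt on reaching $\mathcal T$ or the end of the epoch. Also halt before a probe with $\omega>\bar\omega$, or before a release that would raise the exposure above $E$. The new density $\tilde p_\vartheta$ is at least $p_\vartheta$ on $\mathcal T$. It is smooth in $\vartheta$, and its support does not depend on $\vartheta$.

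The score $\partial_\vartheta\log\tilde p_\vartheta$ is a sum of martingale differences. A draw contributes $\omega$ times the centered value of $\pm\langle Qu_i,u_j\rangle$, where "stop" has value zero. A release contributes $\omega\langle P_Wu_j,g\rangle$. The second moment of the score is therefore at most $\bar\omega^2E$, and so $\int|\partial_\vartheta\tilde p_\vartheta|\,dw\le\bar\omega\sqrt E$. For any $\vartheta_1\in I$, we have $\sup_I\tilde p_\vartheta\le\tilde p_{\vartheta_1}+\int_I|\partial_\vartheta\tilde p_\vartheta|\,d\vartheta$. Integrating over transcripts gives (19).

*3) Leakage inside an epoch.* Fix the transcript at the start of an epoch, and take all densities conditionally on it. A *node* is a transcript that ends just after a stride of this epoch, with all earlier probes of the epoch having level at most $\tau$. Its level is that of the pending probe. A node of level above $\tau$ is an *overflow*, and no other node extends it. We claim that
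$$\text{every prefix-free set }\mathcal T\text{ of nodes has leakage at most }2.\tag{20}$$

Consider a node $v$ of level $l\in[1,\tau]$ that is a proper prefix of members of $\mathcal T$. Cut each of these members at the first node after $v$ that lies in $\mathcal T$ or has level above $l$. All probes in the resulting pieces have $\omega\le2^l$, and none is the last of the epoch. By (a), (b) and (19), the pieces have leakage at most
$$1+16\tau\sqrt{2/\Theta}=1+1/(2\tau).$$
The same bound holds from the start of the epoch to the first node that lies in $\mathcal T$ or has positive level, using $I=[-1,1]$ and $\bar\omega=1$. The level increases from piece to piece. Hence the total leakage is at most $(1+1/(2\tau))^{\tau+1}\le2$.

*4) Leakage of a whole epoch.* For a node of level $l$, let $l'$ be the largest earlier level in the epoch, or $0$ if there is none. Call the node a *record* if $l>l'$. By (b), a node with $\bar p_\vartheta>0$ confines $\vartheta$ to a known interval of length $16\tau2^{-l'}$.

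By (c), $\omega^-\le2^{l'}$, so the smallest stride that produces a record gives $l=l'+1$. Each further unit of stride doubles $2^{l-l'}$ and divides the probability by $4$. For each fixed $l'\in\{0,\dots,\tau\}$, the records with $l=l'+1$ are prefix-free. Hence (20) gives
$$\int_{\text{records}}2^{l-l'}\sup_\vartheta\bar p_\vartheta\le4\cdot2\cdot(\tau+1)\le16\tau.\tag{21}$$

Now consider the completed epochs without overflow. Those with no record have leakage at most $5$, by (a) and (19). Cut each of the others at its last record. By (a) and (19), the remainder contributes a factor of at most $1+32\tau2^{l-l'}$. Thus
$$\text{the completed epochs without overflow have leakage at most }5+33\tau\cdot16\tau\le530\tau^2.\tag{22}$$
Every overflow is a record with $l>\tau$, so (21) also gives
$$\int_{-1}^1\int_{\text{overflows}}\bar p_\vartheta\,dw\,d\vartheta\le16\tau2^{-\tau}\cdot16\tau=256\tau^22^{-\tau}.\tag{23}$$

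*5) Charge of an epoch.* We bound the expected sum of $\omega^2\Delta$ over the nodes reached with $\bar p_\vartheta>0$, integrated over $\vartheta$. Call a node *critical* if $4\tau<\omega\Delta\le8\tau$. At each stride, the product $\Pr(a)\,\omega^2\Delta$ is the same for all $2\tau$ values of $a$.

If no value of $a$ gives a critical node, then (c) implies $4^\tau\omega^-\Delta\le4\tau$. Since $\omega^-\le2^\tau$, the expected charge of the stride is at most $8\tau(\omega^-)^2\Delta\le32\tau^22^{-\tau}$. There are at most $2^\tau$ strides, so these strides contribute at most $64\tau^2$ to the integral.

If some value of $a$ gives a critical node, the expected charge of the stride is at most $16\tau^2\,\mathbb E[\omega\mathbf 1_{\text{critical}}]$. By (b), at most one critical node is reached in the epoch, and its level $l$ is at most $3\tau$. We bound the integral of $\mathbb E[\omega\mathbf 1_{\text{critical}}]$, summed over the strides, one level at a time.

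Level $0$ contributes at most $2$. If a critical node has level $l\ge1$, then the first node of level at least $l$ satisfies $\omega\Delta\le8\tau$, either by (b) or because it is the critical node. That first node confines $\vartheta$ to a known interval of length $32\tau2^{-l}$. Such first nodes are prefix-free, so by (20) level $l$ contributes at most $2^l\cdot2\cdot32\tau2^{-l}=64\tau$.

Finally, charge an extra $b\le2^\tau$ at an overflow, and use (23). The integrated charge of the epoch is at most
$$64\tau^2+16\tau^2(2+192\tau^2)+256\tau^2\le3200\tau^4.$$

*6) Summation.* On $\mathcal G$, the quantity $\min\{C_j,b\}$ is at most the sum of these charges, stopped at the first overflow if there is one. By (22), the transcripts consisting of $i$ completed epochs without overflow have leakage at most $(530\tau^2)^i$. The integral in (18) is therefore at most
$$3200\tau^4\sum_{i<J}(530\tau^2)^i\le14\tau^2(24\tau)^{2J}.\qquad∎$$
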